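\documentclass{article}
\usepackage{amsmath,amssymb}

\title{Exact Location of the Diffusion Minimum\\ in a Model of Stretched Water}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We locate the dynamic extrema of a three-dimensional network model of water without approximating its dynamics. Two static volumes control the sign of the density derivative of the reduced diffusion constant, for any bond lifetime. For a sticky hydrogen bond, each sufficiently cold isotherm has exactly one minimum and one maximum, which we give in closed form. On cooling, the minimum lies in the mechanically stable liquid at negative pressure and approaches the density of the perfect network exponentially fast. Without steric hindrance the two densities are equal, and at low temperature this remains true for moderately cooperative bonds. All orientational relaxation times, of every order and for every molecular vector, have their maximum at the same density.
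\end{abstract}

\section{Introduction}

Liquid water survives below its melting point and under tension, and these metastable states have long served to test ideas about its anomalies. Most of the ideas start from the tetrahedral network of hydrogen bonds, which has a lower energy and a larger volume than a disordered packing \cite{ST80}. A few microscopic states with this property are enough to reproduce the main static anomalies \cite{Bell69,Poole94,Sastry96,TD02,Urbic12}.

The dynamics is anomalous as well. Cold water becomes more mobile when it is compressed, until steric effects produce a maximum of the diffusion constant $D$. Netz, Starr, Stanley and Barbosa simulated stretched SPC/E water and found, for $T\le260$~K, a minimum of $D$ near $0.9$~g/cm$^3$ \cite{Netz01,Netz02a}. They noted that this is close to the density of ice, and they reported a maximum of the orientational times $\tau$ on the 240~K isotherm. A companion study found $D\tau$ to be nearly constant \cite{Netz02b}.

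The minimum has been seen in many molecular models \cite{ED01,Agarwal11,Montero18} and in Monte Carlo studies of lattice models \cite{Girardi07,dlSF11}. Its most complete description is the two-state fit of Montero de Hijes \emph{et al.} \cite{Montero18}, which postulates an activated law with an adjustable activation volume. Urbic and Dill estimate transport coefficients analytically in a two-dimensional model \cite{UD23}. To our knowledge, the position of the minimum has not been derived from a microscopic dynamics. It has therefore remained open whether the minimum is unique, whether its proximity to the ice density is accidental, and whether the rotational maxima really coincide with it.

In this manuscript we answer these questions for a three-dimensional model. The statics follows Refs.~\cite{TD02,Urbic12}. Motion requires broken bonds, as proposed by Stanley and Teixeira \cite{ST80}, and free volume, as proposed by Cohen and Turnbull \cite{CT59}. Successive jumps are correlated, and we have no formula for $D$ or $\tau$. We show that their extrema can nevertheless be found exactly. The results are theorems about this model, and no simulation is involved.

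\section{Results}

\paragraph{The model.}
Molecules occupy the sites of the infinite diamond lattice, so that there are two nearest-neighbor \emph{contacts} per molecule. Each contact $b$ has a state, which may include distances and angles. The state determines an energy $u_b$, a volume $v_b$ and a mobility $s_b\in[0,1]$. Distant molecules attract through a van der Waals mean field. In a homogeneous state the contacts are then independent, with weight $e^{-\beta(u+\Pi v)}$, and
\begin{equation}
1/\rho=2\bar v,\qquad P=\Pi-a\rho^2 . \label{eos}
\end{equation}
Here $\beta=1/k_BT$ and $\bar v=\langle v\rangle$. Since $d\bar v/d\Pi=-\beta\,{\rm Var}\,v<0$, the internal pressure $\Pi$ increases with $\rho$ along an isotherm. We take $\langle s\rangle>0$.

Each contact is redrawn from its equilibrium distribution at rate $\gamma$. The two molecules at contact $b$ exchange places, leaving the contact states unchanged, at rate
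\begin{equation}
c_b=w\sum_B\omega_{b,B}\,s_B,\qquad s_B=\prod_{b'\in B}s_{b'} . \label{rate}
\end{equation}
The sum runs over finitely many sets $B$ of $m\ge1$ contacts. The weights $\omega_{b,B}\ge0$ sum to one and respect the symmetries of the lattice. For example, one may require the six other contacts of the pair to be mobile, so that $m=6$. The dynamics obeys detailed balance, and the constants $w,\gamma>0$ are arbitrary.

We define $D$ by the long-time slope of the mean square displacement. We write $D=\ell^2D^*$, where $\ell\propto\rho^{-1/3}$ is the distance between neighbors, and put
$$
\kappa=8w/\gamma,\qquad \theta=1/(1+\kappa).
$$

\paragraph{A sign rule for the diffusion constant.}
For $0<z\le1$ consider the static averages
$$
F_z=\langle\min(s,z)\rangle,\qquad v_z=\langle v\min(s,z)\rangle/F_z ,
$$
and let $v_-=\inf_zv_z$ and $v_+=\sup_zv_z$.

\medskip\noindent
\textbf{Result 1.} \emph{On every isotherm $D^*$ is continuous. For $\Pi_1<\Pi_2$,}
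\begin{equation}
\begin{aligned}
\ln\frac{D^*(\Pi_2)}{D^*(\Pi_1)}&\ge m\theta\beta\int_{\Pi_1}^{\Pi_2}(\bar v-v_+)\,d\Pi
&&\text{if }\bar v\ge v_+\text{ on }[\Pi_1,\Pi_2],\\
\ln\frac{D^*(\Pi_1)}{D^*(\Pi_2)}&\ge m\theta\beta\int_{\Pi_1}^{\Pi_2}(v_--\bar v)\,d\Pi
&&\text{if }\bar v\le v_-\text{ on }[\Pi_1,\Pi_2].
\end{aligned}\label{sign}
\end{equation}

Suppose in particular that $s=0$ for hydrogen-bonded contacts and $s=1$ for all others. Then $v_-=v_+$ is the mean volume of a broken contact. Define
$$
\rho_{\rm ice}=1/\big(2\langle v\,|\,{\rm bonded}\rangle\big),
$$
the density of the fully bonded network at the same $T$ and $\Pi$. Because $\bar v$ is a weighted mean of the bonded and broken volumes, $\bar v>v_+$ is equivalent to $\rho>\rho_{\rm ice}$. Hence \emph{$D^*$ decreases with density where $\rho<\rho_{\rm ice}$ and increases where $\rho>\rho_{\rm ice}$}. This holds for every contact potential, temperature and bond lifetime.

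We prove Result 1 in three steps. The variational method is that of Refs.~\cite{KV86,Spohn90}. For $c_b=ws_b$ and $s\in\{0,1\}$ the motion is a walk on dynamical percolation, whose monotonicity properties were asked for in Ref.~\cite{PSS15} and are studied in Ref.~\cite{Sharp26}. Here we need a quantitative comparison that also covers mobility distributions which cross.

\emph{Step 1: a variational formula.} Set $\ell=1$. Let ${\bf r}_1,\dots,{\bf r}_4$ be the neighbors of the origin, with $x$ components $x_j=\pm1/\sqrt3$. Let $\sigma=\pm1$ label the sublattice of a tagged molecule. Let $\eta$ be the field of mobilities seen from it, in a frame that is inverted when $\sigma=-1$. A jump through its $j$th contact has rate $c_j(\eta)$. The jump changes the coordinate $X$ by $\sigma x_j$, reverses $\sigma$, and replaces $\eta$ by $I_j\eta$, where $I_j$ is the lattice symmetry ${\bf r}\mapsto{\bf r}_j-{\bf r}$. Both $c_j$ and the equilibrium measure are invariant under $I_j$.

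Let $L_0$ generate the renewals, and let $\langle\cdot\rangle_b$ average over contact $b$ alone. The Efron--Stein inequality gives
$$
{\cal E}(g)\equiv-\langle gL_0g\rangle=\gamma\sum_b\big\langle(g-\langle g\rangle_b)^2\big\rangle\ge\gamma\,{\rm Var}\,g .
$$
We claim that
\begin{equation}
D^*=\min_{\langle g\rangle=0}\Big\{\frac12\sum_j\big\langle c_j(x_j-g-g\circ I_j)^2\big\rangle+{\cal E}(g)\Big\}. \label{var}
\end{equation}
The functional is coercive and strictly convex. Its unique minimizer satisfies
\begin{equation}
-L_0g+\sum_jc_j(g+g\circ I_j)=\sum_jx_jc_j \label{EL}
\end{equation}
up to an additive constant. The twofold rotation about the $z$ axis permutes the ${\bf r}_j$ and reverses their $x$ components. By uniqueness $g$ is odd under this rotation, so the constant vanishes. Equation (\ref{EL}) says that $X+\sigma g(\eta)$ is a martingale. Its variance grows at twice the rate in braces in (\ref{var}), while $\sigma g$ has a constant variance. This proves (\ref{var}), and cubic symmetry makes the diffusion isotropic.

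\emph{Step 2: slowing the jumps.} Write the braces as $\|d+Gg\|^2+{\cal E}(g)$, where
$$
d_j=(c_j/2)^{1/2}x_j,\qquad (Gg)_j=-(c_j/2)^{1/2}(g+g\circ I_j).
$$
Since $c_j\le w$, we have $\|Gg\|^2\le8w\langle g^2\rangle\le\kappa{\cal E}(g)$. Take the adjoint $G^\dagger$ with respect to ${\cal E}$. Then $0\le GG^\dagger\le\kappa$, and
\begin{equation}
M(t)\equiv\min_{\langle g\rangle=0}\big\{t\|d+Gg\|^2+{\cal E}(g)\big\}=t\,\big(d,(1+tGG^\dagger)^{-1}d\big). \label{res}
\end{equation}
For $0<t\le1$ and $0\le x\le\kappa$, the inequality of arithmetic and geometric means gives
$$
\frac{t(1+x)}{1+tx}\le\frac{t}{\theta+(1-\theta)t}\le t^\theta .
$$
The spectral theorem now yields
\begin{equation}
M(t)\le t^\theta D^*,\qquad \theta\|d\|^2\le D^*\le\|d\|^2,\qquad \|d\|^2=\tfrac23\langle c_b\rangle=\tfrac23w\langle s\rangle^m . \label{bounds}
\end{equation}
To obtain continuity, express each $s_b$ through its quantile function in terms of a uniform random variable. The measure and ${\cal E}$ then do not depend on $\Pi$, and the bounded rates $c_j$ are continuous in probability. Thus $d$, $G$ and $G^\dagger$ are strongly continuous, and so (\ref{res}) is continuous.

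\emph{Step 3: comparing two states.} Suppose that two state points, unprimed and primed, satisfy $F_z\le\lambda F'_z$ for all $z\le1$, with $\lambda\le1$. Then
$$
\langle\min(s,z)\rangle\le\langle\min(\lambda s',z)\rangle\qquad\text{for all }z>0 .
$$
By Strassen's theorem \cite{Strassen65}, this condition is equivalent to the existence of a joint distribution of $s$ and $s'$ with $\langle s\,|\,s'\rangle\le\lambda s'$. Use an independent copy of this pair on every contact. Equation (\ref{rate}) gives
\begin{equation}
\langle c_j(\eta)\,|\,\eta'\rangle\le\lambda^mc_j(\eta'). \label{cond}
\end{equation}
Given a trial function $g'$ for the primed state, take $g(\eta)=\langle g'(\eta')\,|\,\eta\rangle$. It has mean zero. Moreover, $g\circ I_j$ and $g-\langle g\rangle_b$ are the conditional averages of $g'\circ I_j$ and $g'-\langle g'\rangle_b$. Jensen's inequality gives ${\cal E}(g)\le{\cal E}'(g')$. Together with (\ref{cond}) it also gives
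\begin{align*}
\big\langle c_j(\eta)(x_j-g-g\circ I_j)^2\big\rangle
&\le\big\langle c_j(\eta)(x_j-g'-g'\circ I_j)^2\big\rangle\\
&\le\lambda^m\big\langle c_j(\eta')(x_j-g'-g'\circ I_j)^2\big\rangle .
\end{align*}
Minimizing over $g'$, we find $D^*\le M'(\lambda^m)\le\lambda^{m\theta}D^{*\prime}$.

Finally, $\partial\ln F_z/\partial\Pi=\beta(\bar v-v_z)$. If $\bar v\ge v_+$, the comparison applies with $\Pi_2$ as the primed state and $\ln\lambda=-\beta\int(\bar v-v_+)\,d\Pi$. If $\bar v\le v_-$, it applies with $\Pi_1$ as the primed state and $\ln\lambda=-\beta\int(v_--\bar v)\,d\Pi$. This proves (\ref{sign}).

\paragraph{The lines of minima and maxima.}
We now choose the simplest contact. Its volume is $v=\delta(\nu+f)$, where $\delta\nu$ is a hard core. A broken contact has zero energy and any free volume $f>0$, with measure $df$. The hydrogen bond is a single state at $f=1$, with Boltzmann weight $K=K_0e^{\beta\epsilon}$ and $\epsilon>0$. A contact has $s=1$ if it is broken and $f>\alpha$, and $s=0$ otherwise. The threshold $0\le\alpha<1$ represents steric hindrance.

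With $y=\beta\Pi\delta$, the bonded fraction $p$ and the moments of $f$ are
\begin{equation}
\begin{gathered}
p=\frac{Kye^{-y}}{1+Kye^{-y}},\qquad \bar f=p+\frac{1-p}{y},\\
{\rm Var}f=\frac{1-p}{y^2}+p(1-p)\Big(1-\frac1y\Big)^2 .
\end{gathered}\label{sticky}
\end{equation}
We have $\rho/\rho_{\rm ice}=(\nu+1)/(\nu+\bar f)$, so that $\rho=\rho_{\rm ice}$ exactly at $y=1$. With $\hat a=\beta a/4\delta$, Eq.~(\ref{eos}) becomes
\begin{equation}
\beta\delta P=y-\frac{\hat a}{(\nu+\bar f)^2},\qquad
\beta\delta\frac{dP}{dy}=1-\frac{2\hat a\,{\rm Var}f}{(\nu+\bar f)^3}. \label{P}
\end{equation}
The liquid is mechanically stable when the last expression is positive. Put
$$
y_0=1/(1-\alpha),\qquad K_c=\alpha y_0e^{y_0+1}.
$$

\noindent
\textbf{Result 2.} \emph{If $\alpha=0$, then $D^*$ has one extremum on each homogeneous isotherm, a minimum at $\rho=\rho_{\rm ice}$. If $\alpha>0$ and $K\le K_c$, then $D^*$ decreases strictly with density. If $\alpha>0$ and $K>K_c$, it has exactly one minimum and one maximum, at}
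\begin{equation}
y_{\min}=y_0-W_0\Big(-\frac{K_c}{eK}\Big),\qquad
y_{\max}=y_0-W_{-1}\Big(-\frac{K_c}{eK}\Big), \label{W}
\end{equation}
\emph{where $W_0$ and $W_{-1}$ are the real branches of the Lambert function. At both extrema $\rho/\rho_{\rm ice}=(\nu+1)/(\nu+\alpha+1/y)$. As $T\to0$,}
\begin{equation}
\frac{\rho_{\min}}{\rho_{\rm ice}}=1+\frac{\alpha(1-\alpha)e^{y_0}}{(\nu+1)K}+O(K^{-2}), \label{shift}
\end{equation}
\emph{and the unreduced constant $D$ has a minimum that obeys the same formula. At low $T$ the minimum lies inside a mechanically stable interval of negative pressure. Within this interval, further stretching raises $D$ by a factor of at least ${\rm const}\times K^{m/4}$.}

\medskip
Indeed, a mobile contact has mean free volume $\alpha+1/y$. Therefore
\begin{equation}
\frac{\bar v-v_\pm}{\delta}=\phi(y)\equiv\bar f-\alpha-\frac1y
=\frac{K(1-\alpha)(y-y_0)e^{-y}-\alpha}{1+Kye^{-y}} . \label{phi}
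\end{equation}
By Result 1, $D^*$ increases strictly where $\phi>0$ and decreases strictly where $\phi<0$. For $\alpha=0$ the sign of $\phi$ is that of $y-1$. For $\alpha>0$, note that $(y-y_0)e^{-y}$ rises to $e^{-y_0-1}$ at $y=y_0+1$ and then falls to zero. So $\phi$ changes sign twice if $K>K_c$, and never otherwise. Its zeros are (\ref{W}), and $\bar f=\alpha+1/y$ there. Expanding $W_0$ gives (\ref{shift}).

Next fix $Y>y_0+1$. Below, $C$ denotes constants independent of $T$. On the interval $K^{-1/4}\le y\le Y$ we have $1-p\le C/(Ky)$. By (\ref{sticky}),
$$
|\bar f-1|\le CK^{-1/2},\qquad {\rm Var}f\le C/(Ky^3)\le CK^{-1/4}.
$$
On cooling, $\hat a$ diverges, but only as $\ln K$. By (\ref{P}), the whole interval is then stable and has $P<0$. The mobile fraction $\langle s\rangle=(1-p)e^{-\alpha y}$ is asymptotic to $K^{-3/4}$ at the left end, and is at most $C/K$ at $y_{\min}$. The factor $K^{m/4}$ follows from (\ref{bounds}).

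It remains to restore $\ell^2$. This factor decreases with $y$, so $D$ decreases up to $y_{\min}$. On $[y_{\min},Y]$ we have $d\ln\ell^2/dy=O(1/K)$, while $\phi'=y^{-2}-{\rm Var}f\ge1/(2Y^2)$ for large $K$. By (\ref{sign}), $D$ increases on $[y_{\min}+C/K,Y]$. Since $d\rho/dy=O(1/K)$, its minimum is within $O(K^{-2})$ of that of $D^*$ in density. This completes the proof.

Result 2 refers to the whole homogeneous isotherm, parts of which can be unstable. Both extrema can lie on the same stable branch. Take $\alpha=1/5$, $\nu=7/4$, $K=e^5/15$ and $\hat a=13$:
\begin{center}
\begin{tabular}{lccc}
 & $y$ & $\rho/\rho_{\rm ice}$ & $\beta\delta P$\\ \hline
minimum & $1.347$ & $1.02$ & $-0.45$\\
maximum & $5$ & $1.28$ & $+2.19$
\end{tabular}
\end{center}
For $1\le y\le5$ we have ${\rm Var}f\le(1+K/e)^{-1}+0.16<0.376$ and $\bar f\ge0.4$. Hence $2\hat a\,{\rm Var}f<9.8<(\nu+\bar f)^3$ throughout. These parameters are an illustration and were not fitted.

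\paragraph{Arbitrary steric laws.}
The sharp threshold is not needed. Let a broken contact have mobility $S(f)\in[0,1]$, where $S$ is any nondecreasing function that vanishes for $f<\alpha$ and is positive for $f>\alpha$.

\medskip\noindent
\textbf{Result 3.} \emph{At every temperature, $D^*$ and $D$ decrease strictly with density for $\rho\le\rho_{\rm ice}$. At low $T$ each has a minimum with $0\le\rho_{\min}/\rho_{\rm ice}-1\le Ce^{-\beta\epsilon}$.}

\medskip
To see this, write $v_z=\delta(\nu+f_z)$. Then $f_z$ is the mean of $f>\alpha$ with weight $\min(S,z)e^{-yf}$. Multiplying a weight by a nondecreasing function cannot lower the mean, and both $\min(S,z)$ and $S/\min(S,z)$ are nondecreasing. Thus
$$
\alpha+1/y\le f_z\le f_1 .
$$
By (\ref{phi}), $\bar v<v_-$ for $y<y_0$. As $y_0\ge1$, the first statement follows.

The function $f_1(y)$ does not depend on $T$ and tends to $\alpha$ as $y\to\infty$. Fix $y_1>y_0$ with $f_1(y_1)<1$. On a neighborhood of $[y_0,y_1]$, both $\bar f-1$ and $d\ln\ell^2/dy$ are $O(1/K)$. For large $K$, Result 1 therefore makes $D^*$ and $D$ increase near $y_1$. By continuity each has a minimum in $[y_0,y_1)$, which proves the second statement.

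\paragraph{Cooperative bonds.}
The independence of the contacts is not needed either. Return to $s\in\{0,1\}$ and $\alpha=0$. Add any finite-range interaction among the $s_b$ that has the symmetry of the lattice. Breaking contact $b$ changes this energy by an amount $\Delta_b$, which depends on $n$ other contacts and satisfies $|\Delta_b|\le J$. Renewals use the conditional equilibrium distribution. A renewed contact is thus broken with probability
$$
\pi_b=\frac{\zeta e^{-\beta\Delta_b}}{1+\zeta e^{-\beta\Delta_b}},\qquad \zeta=\frac{e^y}{Ky}.
$$

\noindent
\textbf{Result 4.} \emph{Let $\epsilon>(2m+1)J$, and fix a compact interval of $y>0$ with $1$ in its interior. At low enough $T$ this interval is stable and has $P<0$. On it $D^*$ has exactly one extremum, a minimum at precisely $\rho=\rho_{\rm ice}$. As $T\to0$,}
$$
D^*(y)/D^*(1)\to(e^{y-1}/y)^m .
$$

The dynamics depends on $y$ only through $\zeta$, which has its only extremum, a minimum, at $y=1$. Also $\bar f=1+\langle s\rangle(1/y-1)$, so $y=1$ is again the ice density. We must show that $D^*$ increases with $\zeta$. We do so by continuing to complex $\zeta$, using an expansion in monomials of the kind employed by Holley and Stroock \cite{HS79}.

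For $g=\sum_Bg_Bs_B$ put $\|g\|_1=\sum_B|g_B|$. This norm is submultiplicative, because $s_Bs_{B'}=s_{B\cup B'}$. Inclusion--exclusion gives $\|\pi_b\|_1\le3^n\max|\pi_b|$. Let $\chi\le e^{-\kappa}/2$ be a constant. There is a radius $r={\rm const}\times e^{-\beta J}$ such that $3^n\max|\pi_b|\le\chi$ for $|\zeta|\le r$. The renewal generator is $L_0=-\gamma N+\gamma V$, where
$$
Ns_B=|B|s_B,\qquad Vs_B=\sum_{b\in B}\pi_bs_{B\setminus b}.
$$
On functions without a constant term, $\|VN^{-1}\|_1\le\chi$.

For such a function $h$ and real $\zeta>0$, stationarity gives $\langle h\rangle=\langle VN^{-1}h\rangle$. Splitting off the constant term and iterating expresses $\langle h\rangle$ as a geometrically convergent series. The series is analytic for $|\zeta|<r$ and obeys
\begin{equation}
|\langle h\rangle|\le2\chi\|h\|_1 . \label{avg}
\end{equation}

Now let $Hg=\gamma Ng+\sum_jc_j(g+g\circ I_j)$, again on functions without a constant term. Write $H=H_0+U$, where $H_0$ preserves the degree $|B|$ and $U$ raises it. Then $\|U\|_1\le8w=\kappa\gamma$, and
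$$
H_0s_B=\gamma|B|s_B+\sum_jc_j(B)\,(s_B+s_{I_jB}).
$$
Here $c_j(B)\ge0$ is the rate when exactly the contacts in $B$ are broken. Each column of $H_0$ is diagonally dominant by at least $\gamma|B|$, so $\|\gamma NH_0^{-1}\|_1\le1$. Each application of $U$ raises the degree, so $\|(UH_0^{-1})^q\|_1\le\kappa^q/q!$. Summing the series for $H^{-1}$ gives
$$
\|\gamma NH^{-1}\|_1\le e^\kappa,\qquad \|\gamma VH^{-1}\|_1\le\tfrac12 .
$$
A second geometric series therefore solves (\ref{EL}) up to a constant. The solution $g$ is analytic in $\zeta$, with $\|Ng\|_1\le C$. As before it is odd under the twofold rotation, so the constant and $\langle g\rangle$ vanish. At the minimizer,
$$
D^*=\frac12\sum_j\big\langle c_jx_j(x_j-g-g\circ I_j)\big\rangle .
$$
Hence $D^*$ extends analytically to $|\zeta|<r$, where $|D^*|\le C$.

For real $\zeta\in(0,r)$, the two flip rates of a contact sum to $\gamma$. The total influence of the other contacts on these rates is at most $\gamma n\max\pi_b\le\gamma/2$. By Theorem I.4.1 of Ref.~\cite{Liggett85}, the equilibrium state is then unique and local functions relax at a rate no smaller than the difference, $\gamma/2$. Reversibility gives ${\cal E}(g)\ge(\gamma/2){\rm Var}\,g$. Steps 1 and 2 thus apply with $2\kappa$ in place of $\kappa$, and $D^*/\langle c_b\rangle$ lies between two positive constants. Conditioning on one contact at a time gives
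$$
(\zeta e^{-\beta J}/2)^m\le\langle c_b\rangle/w\le(\zeta e^{\beta J})^m .
$$
It follows that $D^*=\zeta^m\Psi(\zeta)$ with $\Psi$ analytic, and that $\Psi\ge e^{-m\beta J}/C$ on $(0,r)$. The maximum principle gives $|\Psi|\le Cr^{-m}$. Cauchy's estimate then gives $|\Psi'|\le Cr^{-m-1}$ for $|\zeta|\le r/2$. Since $\zeta=O(e^{-\beta\epsilon})$ on our interval,
\begin{equation}
\frac{d\ln D^*}{d\ln\zeta}=m+O\big(e^{-\beta[\epsilon-(2m+1)J]}\big). \label{coop}
\end{equation}
This proves the statements about $D^*$. Cauchy's estimate applied to (\ref{avg}) shows that $\langle s\rangle$ and its $y$ derivative are $O(\zeta/r)$. So $\bar f-1$ and $d\bar f/dy$ are exponentially small, and the first equation in (\ref{P}) gives $P<0$ and $dP/dy>0$.

\paragraph{Orientational relaxation.}
For a unit vector ${\bf e}$ fixed in the molecule and the Legendre polynomial $P_i$ of order $i\ge1$, define
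$$
\tau=\int_0^\infty\big\langle P_i[{\bf e}(t)\cdot{\bf e}(0)]\big\rangle\,dt .
$$
A free molecule performs a reversible rotational diffusion or jump process, which may be anisotropic in the molecular frame. Its correlation function is a finite sum $\sum_lA_le^{-\Lambda_lt}$ with $A_l\ge0$, and we assume $\Lambda_l>0$. In the liquid this motion runs at a relative speed $k(\eta)\le1$. We take $k$ to be a lattice-symmetric weighted average of products of $m'\ge1$ nearby mobilities, as in (\ref{rate}). One example is the product over the four contacts of the molecule. An exchange leaves the orientation unchanged.

\medskip\noindent
\textbf{Result 5.} \emph{For every ${\bf e}$ and $i$, Result 1 holds for $1/\tau$, with $m\theta$ replaced by $\min(m,m')\,\theta'$, where}
$$
\theta'=\gamma/(\gamma+8w+\max_l\Lambda_l).
$$
\emph{The statements about $D^*$ in Results 2--4 hold for $1/\tau$, with $m'$ in place of $m$. In particular, in the setting of Result 2, every $\tau$ has its maximum exactly at the minimum of $D^*$, and its minimum exactly at the maximum of $D^*$. For independent contacts and $m'=m$,}
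\begin{equation}
\theta\le\frac{3D^*\tau}{2w\tau_{\rm free}}\le\frac1{\theta'},\qquad \tau_{\rm free}=\sum_l\frac{A_l}{\Lambda_l}, \label{Dtau}
\end{equation}
\emph{at all temperatures and densities.}

\medskip
To prove this, condition on the history of $\eta$. The correlation function becomes $\sum_lA_l\langle\exp(-\Lambda_l\int_0^tk\,dt')\rangle$. The process $\eta$ has the symmetric generator
$$
Lg=L_0g+\sum_jc_j(g\circ I_j-g).
$$
The Feynman--Kac formula gives $\tau=\sum_lA_l/R(\Lambda_l)$, where $1/R(\Lambda)=\langle(\Lambda k-L)^{-1}1\rangle$. Equivalently, $R$ is the minimum of the quadratic form of $\Lambda k-L$ over functions of mean one:
\begin{equation}
R=\min_{\langle g\rangle=0}\Big\{\Lambda\big\langle k(1+g)^2\big\rangle+\frac12\sum_j\big\langle c_j(g-g\circ I_j)^2\big\rangle+{\cal E}(g)\Big\}. \label{R}
\end{equation}
This has the form used in Step 2, now with $\|d\|^2=\Lambda\langle k\rangle$ and $\kappa=(8w+\Lambda)/\gamma$. In Step 3, both $k$ and $c_j$ obey (\ref{cond}) with the factor $\lambda^{\min(m,m')}$. Hence every $R(\Lambda_l)$ is continuous and obeys the sign rule, and so does $1/\tau$. Step 2 also gives
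$$
\theta'\Lambda_l\langle s\rangle^{m'}\le R(\Lambda_l)\le\Lambda_l\langle s\rangle^{m'},
$$
which with (\ref{bounds}) proves (\ref{Dtau}). Results 2 and 3 used only these properties.

For cooperative bonds, take $Hg=\gamma Ng+\sum_jc_j(g-g\circ I_j)+\Lambda kg$. The diagonal dominance is unchanged, and $\|U\|_1\le8w+\Lambda$. The same series gives an analytic $g$ without a constant term, with $\|Ng\|_1\le C$, for which $(\Lambda k-L)(1+g)$ is constant. Averaging identifies the constant and yields
$$
R=\Lambda\langle k(1+g)\rangle/\langle1+g\rangle .
$$
By (\ref{avg}), the denominator has modulus at least $1/2$ if $\chi$ is chosen small enough. So $R$ is analytic and bounded for $|\zeta|<r$. For real $\zeta>0$, Step 2 places $R/\langle k\rangle$ between two positive constants. The argument leading to (\ref{coop}) then applies to each $R(\Lambda_l)$, with $m'$ in place of $m$.

\section{Conclusions}

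In this model the proximity of the diffusion minimum to the ice density has a simple cause. Below that density, broken contacts are on average larger than hydrogen bonds, and compression removes them. Above it they are smaller, and compression creates them. The two volumes agree precisely when the liquid has the density of the perfect network. We have shown that correlations between jumps do not displace this turning point, either for reduced translational diffusion or for any orientational time. At low temperature, moderate cooperativity does not displace it either.

Steric hindrance creates the diffusion maximum and shifts the minimum by an exponentially small amount. With a sharp steric threshold it also removes both extrema of $D^*$ for $K\le K_c$. When the same number of defects controls translation and rotation, $D^*\tau$ stays between two constants although each factor varies without bound. The model thus gives precise form to the observations of Refs.~\cite{Netz01,Netz02a,Netz02b}, and adds the uniqueness of the extrema, their loci and their exact coincidence.

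These statements are not proved for Newtonian SPC/E water. The model has a fixed network topology, stochastic dynamics and a mean-field attraction, and its orientations do not act back on the contacts. Its reference density is that of the bonded network under the same tension, which for a compressible bond is lower than the value at ambient pressure. Measuring this density in the simulated liquid, at the pressure of the diffusion minimum, would test whether the same rule governs molecular models.

\end{document}
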